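\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Op}{\mathcal{O}_p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Quadratic $p$-adic linearization disks and\\ resonances between multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the linearization disk of $\lambda x+x^2$ over $\Cp$ for every prime $p$ and every irrationally indifferent multiplier with $|1-\lambda|<1$. Lindahl had treated the case $p\geq3$, $|1-\lambda|>1/p$. The radius is governed by the distance from the multiplier of the second fixed point to the powers of $\lambda$, and the boundary contains a periodic point exactly when this distance is zero. If the reduction of $\lambda$ has a given order $m$, the analogous formula holds for all but finitely many $p$, and exceptions do occur. For every $p$ and $\lambda$ we also find the least possible radius among power series with integral coefficients.
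\end{abstract}

\noindent{\bf Mathematics Subject Classification (2020):} 37P20, 37F50, 37P05, 12H25.

\vspace{1ex}\noindent{\bf Key words:} Small divisors; Linearization; $p$-adic dynamics; Multipliers; Periodic points.

\section{Introduction}

Fix a prime $p$, let $\Op$ be the ring of integers of $\Cp$, and normalize the absolute value by $|p|=1/p$. Throughout, $\lambda\in\Cp$ satisfies $|\lambda|=1$ and is not a root of unity, and $m$ is the least positive integer with $|1-\lambda^m|<1$. Put
\[
\mathcal{G}_\lambda:=\lambda x+x^2\Op[[x]],\qquad P_\lambda(x):=\lambda x+x^2 .
\]
For $f\in\mathcal{G}_\lambda$ there is a unique series $H_f(x)=x+b_2x^2+\cdots$ with $H_f\circ f=\lambda H_f$. It converges near the origin by a theorem of Herman and Yoccoz \cite{HY}. The \emph{linearization disk} $\Delta_f$ is the largest disk about $0$, within the open unit disk, on which $H_f$ is convergent and injective. We write $r(f)$ for its radius.

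Over $\mathbb{C}$, the size of a quadratic Siegel disk is given, up to a bounded factor, by the Brjuno sum of the rotation number \cite{Y,BC}. Lindahl \cite{L} introduced a $p$-adic counterpart $\tilde r(\lambda)$ and proved that $r(f)\geq\tilde r(\lambda)$ on $\mathcal{G}_\lambda$. His main theorem is that
\begin{equation}\label{lindahl}
r(P_\lambda)=|1-\lambda|^{-1/p}\,\tilde r(\lambda)\qquad\text{if } p\geq3 \text{ and } 1/p<|1-\lambda|<1,
\end{equation}
and he deduced that the boundary sphere $\partial\Delta_{P_\lambda}$ then contains no periodic point. His proof isolates a dominant term in the recursion for the $b_k$. As he explains in \cite[Section 5]{L}, this breaks down when $p=2$ or $|1-\lambda|\leq1/p$. To our knowledge these cases, and the case $m>1$, have remained open apart from maps with an explicit conjugacy, such as those in \cite{AV}. Later work has concerned the location of cycles \cite{LRL} and fields of positive characteristic \cite{Ren}.

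Our results are expressed through two quantities. For $0<\eta\leq1$ put
\begin{equation}\label{Theta}
\Theta_\lambda(\eta):=\prod_{a\geq0}\min\left\{1,\frac{|1-\lambda^{mp^a}|}{\eta}\right\}^{\frac{p-1}{mp^{a+1}}},\qquad \Theta_\lambda(0):=1 .
\end{equation}
This is the geometric mean over $n\geq1$ of $\min\{1,|1-\lambda^n|/\eta\}$. It is continuous and strictly decreasing in $\eta$, and $\Theta_\lambda(1)=\tilde r(\lambda)$ by \cite[Lemma 4.1]{L}. For $\mu\in\Op$ put
\[
\eta(\lambda,\mu):=\inf_{n\in\mathbb{Z}}|\mu-\lambda^n| .
\]
We first replace $\tilde r(\lambda)$ by the optimal lower bound, which is strictly larger for every $\lambda$.

\begin{thmA}\label{thmA}
For every $p$ and $\lambda$,
\[
\min_{f\in\mathcal{G}_\lambda}r(f)=|1-\lambda^m|^{1/m}\,\Theta_\lambda\bigl(|1-\lambda^m|^2\bigr).
\]
\end{thmA}

Our main result removes the conditions $p\geq3$ and $|1-\lambda|>1/p$ from (\ref{lindahl}). Note that the second fixed point of $P_\lambda$ is $1-\lambda$ and has multiplier $2-\lambda$.

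\begin{thmA}\label{thmB}
Let $p$ be any prime, let $|1-\lambda|<1$, and put $\eta=\eta(\lambda,2-\lambda)$. Then $\Delta_{P_\lambda}$ is the open disk of radius
\[
r(P_\lambda)=|1-\lambda|\,\Theta_\lambda(\eta).
\]
If $p\geq3$, then $\eta=|1-\lambda|\dist(\lambda,\Zp)$. If $p=2$ and $|1-\lambda|$ is not one of the numbers $2^{-1/(2^s-1)}$, $s\geq2$, then $\eta=|1-\lambda|\min\{\frac12,\dist(\lambda,1+4\mathbb{Z}_2)\}$.
\end{thmA}

In Lindahl's range $\eta=|1-\lambda|^2$, and we recover (\ref{lindahl}). For $p\geq3$ and $|1-\lambda|\leq1/p$, writing $\delta=\dist(\lambda,\Zp)$, the theorem reads
\[
r(P_\lambda)=
\begin{cases}
|1-\lambda| & \text{if } \delta=0,\\
|1-\lambda|\,\bigl(p^{\,n+\frac1{p-1}}\,\delta\bigr)^{-1/p^n} & \text{if } p^{-n}<\delta\leq p^{1-n}.
\end{cases}
\]
Thus the radius is no longer a function of the small divisors $|1-\lambda^n|$.

\begin{corollary}\label{cor1}
Let $|1-\lambda|<1$. Then $\partial\Delta_{P_\lambda}$ contains a periodic point if and only if $\eta(\lambda,2-\lambda)=0$. For $p\geq3$ this happens if and only if $\lambda\in\Zp$.
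\end{corollary}

For $p=2$ this happens for $\lambda\in1+4\mathbb{Z}_2$, and also for certain ramified $\lambda$ on each of the spheres singled out in Theorem \ref{thmB}.

Both theorems rest on the following result, which applies to power series and to every $m$. We write $f^{\circ n}$ for the $n$th iterate of $f$.

\begin{thmA}\label{thmC}
Let $f\in\mathcal{G}_\lambda$, and let $x_0$ be a fixed point of $f^{\circ m}$ with $0<|x_0|<1$. Put $\mu=(f^{\circ m})'(x_0)$ and $\eta=\eta(\lambda,\mu)$. If
\begin{equation}\label{hyp}
|x_0|^2\,\Theta_\lambda(\eta)<\tilde r(\lambda),
\end{equation}
then $\Delta_f$ is the open disk of radius
\begin{equation}\label{formula}
r(f)=|x_0|\,\Theta_\lambda(\eta).
\end{equation}
\end{thmA}

\begin{corollary}\label{cor2}
Fix $m\geq2$. For all but finitely many primes $p$, and for every odd $p$ if $m=2$, the following holds for all $\lambda$ whose reduction has order $m$. The polynomial $P_\lambda$ has a unique cycle of minimal period $m$ in the open unit disk, and if $\mu$ is its multiplier, then
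\[
r(P_\lambda)=|1-\lambda^m|^{1/m}\,\Theta_\lambda\bigl(\eta(\lambda,\mu)\bigr).
\]
\end{corollary}

One might expect (\ref{formula}) to hold for $P_\lambda$ with no restriction at all. This is false: we give a counterexample with $m=3$ and $p=7$. For $m\geq3$ and an exceptional prime, we do not determine $r(P_\lambda)$ when (\ref{hyp}) fails.

Section \ref{s2} reduces everything to $m=1$ and writes $b_k$ as a determinant. Section \ref{s3} treats the arithmetic of the two multipliers. Theorems \ref{thmC} and \ref{thmA} are proved in Section \ref{s4}, and Theorem \ref{thmB} in Section \ref{s5}. Section \ref{s6} contains the proofs of the corollaries and the counterexample.

\subsection{Further remarks}

\begin{remark}
Formula (\ref{formula}) is suggested by the model $x(1-x/x_0)^\beta$ for $H_f$, where $m=1$ and $\mu^\beta=\lambda$. It is classical that the radius of convergence of the binomial series depends on $\dist(\beta,\Zp)$, see \cite[Chapter IV]{DGS}. For the role of exponents in $p$-adic $q$-difference equations, see \cite{DV}. Our proofs do not use this model.
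\end{remark}

\begin{remark}\label{remram}
Lindahl extended (\ref{lindahl}) to series $\lambda x+a_2x^2+a_3x^3+\cdots$ in $\mathcal{G}_\lambda$ with $|a_2|=|a_2^2-a_3|=1$, and asked whether there is a dynamical obstruction to linearizing them further. For $p\geq3$ and every $|1-\lambda|<1$, these series satisfy (\ref{hyp}), as we check in Section \ref{s6}. Their linearization disk therefore stops short of the second fixed point precisely when the multiplier there is not a limit of powers of $\lambda$.
\end{remark}

\begin{remark}
For $p\geq3$ and $m=1$, Theorems \ref{thmA} and \ref{thmB} show that $P_\lambda$ has the smallest radius in $\mathcal{G}_\lambda$ if and only if $\dist(\lambda,\Zp)=|1-\lambda|$.
\end{remark}

\section{Mapping properties and a determinant formula}\label{s2}

Let $D_r$ and $\overline D_r$ be the open and closed disks of radius $r$ about $0$. Put $\nu=-\log_p|\cdot|$ and $R=p^{-1/(p-1)}$, and for $g=\sum g_nx^n$ put $\|g\|_r=\sup|g_n|r^n$.

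We use the following standard consequences of the theory of Newton polygons, see \cite{Ro} and \cite[Section 2]{L}. Every $f\in\mathcal{G}_\lambda$ is a bijective isometry of $D_1$. The disk $\Delta_f$ is the largest disk about $0$ in $D_1$ on which $H_f/x$ converges and has no zero. For $r\leq1$,
\begin{equation}\label{crit}
D_r\subseteq\Delta_f\iff\|H_f/x\|_r\leq1\iff\|H_f^{-1}/x\|_r\leq1,
\end{equation}
where $H_f^{-1}$ is the compositional inverse. Finally, $\Delta_f$ contains no periodic point other than $0$.

\subsection{Reduction to $m=1$}

The next lemma is the classical resonant normal form. Note that $p\nmid m$.

\begin{lemma}\label{normal}
To every $f\in\mathcal{G}_\lambda$ one can associate $g\in\mathcal{G}_{\lambda^m}$ with $\Delta_f=\{x:x^m\in\Delta_g\}$, in such a way that every $g$ occurs. If $x_0$ and $\mu$ are as in Theorem \ref{thmC}, then $g$ has a fixed point of absolute value $|x_0|^m$, whose multiplier is the root $\mu^{1/m}$ in $1+D_1$.
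\end{lemma}

\begin{proof}
Since $|\lambda-\lambda^k|=1$ for $k\not\equiv1\pmod m$, the terms of these degrees can be removed one at a time by conjugating with maps $x+cx^k$, $c\in\Op$. This changes neither $\Delta_f$, $|x_0|$ nor $\mu$. So assume $f(x)=xU(x^m)$, and put $g(y)=yU(y)^m$. Then $g(x^m)=f(x)^m$. If $H_g(y)=yG(y)$, uniqueness gives $H_f(x)=xG(x^m)^{1/m}$. As $1/m\in\Zp$, the series $G(x^m)$ converges without zeros on a disk about $0$ if and only if its $m$th root does. For the same reason every $g$ is obtained, from $U=\lambda\,(g(y)/\lambda^my)^{1/m}$.

The point $y_0=x_0^m$ is fixed by $g^{\circ m}$ with multiplier $\mu$. All difference quotients of $g$ on $D_1$ lie in $1+D_1$, so $|g^{\circ m}(y_0)-y_0|=|g(y_0)-y_0|$. Hence $g$ fixes $y_0$.
\end{proof}

We have $\Theta_{\lambda^m}=\Theta_\lambda^m$. We also have $\eta(\lambda^m,\mu^{1/m})=\eta(\lambda,\mu)$, because the $m$th power map is an isometry of $1+D_1$ that preserves the closure of $\lambda^{m\mathbb{Z}}$. It thus suffices to prove Theorems \ref{thmA} and \ref{thmC} for $m=1$. \emph{Until the end of Section \ref{s5} we assume $m=1$, and we put $\eps=\lambda-1$ and $e=|\eps|$.}

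\subsection{The formal solution}

For $f\in\mathcal{G}_\lambda$ define
\[
Lg:=x^{-2}\bigl(f\cdot(g\circ f)-\lambda xg\bigr).
\]
This operator preserves $\Op[[x]]$ and annihilates $H_f/x$. Let $\mathcal{P}_k$ be the space of polynomials of degree less than $k$, and let $\pi_k$ be truncation modulo $x^k$. Put
\[
L_k:=\pi_kL|_{\mathcal{P}_k},\qquad N_k:=\det L_k .
\]
We have $Lx^n=(\lambda^{n+1}-\lambda)x^{n-1}+O(x^n)$. So the first $k$ coefficients of $L(H_f/x)$ give $k$ linear equations for $b_1=1,b_2,\dots,b_{k+1}$, and Cramer's rule yields
\begin{equation}\label{cramer}
b_{k+1}=N_k\Big/\prod_{n=1}^k(\lambda-\lambda^{n+1}).
\end{equation}

Suppose that $x_0\in D_1\setminus\{0\}$ is a fixed point with multiplier $\mu$, and put $y=x-x_0$. Then $\Op[[y]]=\Op[[x]]$, and $L$ is triangular in the powers of $y$:
\begin{equation}\label{triang}
Ly^j\in d_jy^j+y^{j+1}\Op[[y]],\qquad d_j:=\frac{\mu^j-\lambda}{x_0}\in\Op .
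\end{equation}
Our method is to compare $N_k$ with the product
\[
\Pi_k:=d_0d_1\cdots d_{k-1}.
\]

\section{Arithmetic of the two multipliers}\label{s3}

The power $\lambda^t$ is defined for $t\in\Zp$, and $\lambda^t\equiv1+t\eps\pmod{\eps^2}$. The number $|1-\lambda^t|$ depends only on $\nu(t)$ and strictly decreases as $\nu(t)$ grows. If $e<R$ it equals $|t|e$. If $e\geq R$, then $|1-\lambda^p|\leq e^p$. With $dt$ the normalized Haar measure, (\ref{Theta}) gives
\begin{equation}\label{M}
M(\eta):=\exp\int_{\Zp}\log\max\{\eta,|1-\lambda^t|\}\,dt=\frac{\tilde r(\lambda)}{\Theta_\lambda(\eta)} .
\end{equation}
Thus (\ref{hyp}) says that $M(\eta)>|x_0|^2$. Since $\int\log|t|\,dt=\log R$,
\begin{equation}\label{small}
M(\eta)\geq Re>e^2\qquad\text{if } e<R .
\end{equation}

\begin{lemma}\label{products}
Let $0\leq\eta\leq1$. There is $\theta\leq1$ such that for all $k\geq1$ and $\tau\in\Zp$,
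\begin{equation}\label{prod}
\prod_{n=1}^k\frac{\max\{\eta,|1-\lambda^{n-\tau}|\}}{|1-\lambda^n|}\leq\theta\,\Theta_\lambda(\eta)^{-k}.
\end{equation}
If $\eta>0$, then one can take $\theta<1$, and the left side equals $R\,\Theta_\lambda(\eta)^{-k}$ whenever $k$ is a large enough power of $p$.
\end{lemma}

\begin{proof}
At least $\lfloor k/p^a\rfloor$ of the numbers $n-\tau$ are divisible by $p^a$, so the product is largest for $\tau=0$. Write
\[
\log\max\{1,\eta/|1-\lambda^n|\}=\sum_{a=0}^{\nu(n)}c_a,\qquad c_a\geq0 .
\]
For $\tau=0$ the logarithm of the product is $\sum c_a\lfloor k/p^a\rfloor$, whereas $-k\log\Theta_\lambda(\eta)=\sum c_ak/p^a$. This proves (\ref{prod}) with $\theta=1$.

Let $\eta>0$. There is $a_0\geq1$ such that $c_a=\log p$ for $a\geq a_0$. For $a=\max\{a_0,\nu(k)+1\}$ the fractional part of $k/p^a$ is at least $p^{-a_0}$. So we may take $\log\theta=-p^{-a_0}\log p$.

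Finally, let $k$ be a power of $p$ with $|1-\lambda^k|<\min\{\eta,R\}$. Splitting the integral in (\ref{M}) into classes modulo $k$ shows that the numerator in (\ref{prod}) is $M(\eta)^k$ and the denominator is $M(0)^k/R$.
\end{proof}

\begin{lemma}\label{twomult}
Suppose that $|1-\lambda\mu|<e$, and put $\eta=\eta(\lambda,\mu)$. Then there is $\tau\in\Zp$ such that
\[
|\lambda-\mu^t|=\max\{\eta,|1-\lambda^{t-\tau}|\}\qquad\text{for all } t\in\Zp .
\]
\end{lemma}

\begin{proof}
We have $\eta<e=|1-\mu|$. By compactness, $\mu=\lambda^u\xi$ with $u\in\Zp$ and $|1-\xi|=\eta$. Then $|1-\lambda^u|=e$, so $u$ is a unit. With $\tau=1/u$ we have $\mu^t/\lambda=\lambda^{u(t-\tau)}\xi^t$. This proves the formula when $|1-\lambda^{t-\tau}|>\eta$. Otherwise $t\equiv\tau\pmod p$, so $t$ is a unit, and $\eta\geq|\lambda-\mu^t|=|\lambda^{1/t}-\mu|\geq\eta$.
\end{proof}

\section{Exact radii and the optimal general estimate}\label{s4}

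Let $f$, $x_0$, $\mu$ and $\eta$ be as in Theorem \ref{thmC}. Write $f(x)-x=x(x-x_0)w(x)$ with $w\in\Op[[x]]$. Then $\lambda-1=-x_0w(0)$ and $\mu-1=x_0w(x_0)$, so
\begin{equation}\label{lm}
\lambda\mu-1=x_0\bigl(w(x_0)-w(0)\bigr)-x_0^2\,w(0)w(x_0).
\end{equation}
Hence $\eta\leq|1-\lambda\mu|\leq|x_0|^2$. As $M(\eta)\leq\max\{\eta,e\}$, condition (\ref{hyp}) forces $|x_0|^2<e$, and Lemma \ref{twomult} applies.

The main step towards Theorem \ref{thmC} is the following.

\begin{proposition}\label{compare}
Suppose that $\eta>0$ and that (\ref{hyp}) holds. Then $N_k/\Pi_k$ is bounded, and it tends to $1$ as $k\to0$ in $\Zp$. Moreover, for some $\rho\in(|x_0|,1)$, the operator $L$ is bijective on the algebra $A$ of series converging on $\overline D_\rho$.
\end{proposition}

\begin{proof}
By Lemma \ref{twomult}, the sequence $|d_j|\leq1$ is positive and periodic, with geometric mean $\sigma=M(\eta)/|x_0|>|x_0|$. So there is $C\geq1$ such that
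\[
|d_jd_{j+1}\cdots d_i|\geq\sigma^{i-j}/C\qquad\text{for all } i\geq j .
\]
Choose $\rho\in p^{\mathbb{Q}}$ with $|x_0|<\rho<\sigma$, and give $A$ the norm $\|\cdot\|_\rho$. Both $(x^j)$ and $(y^j)$ are orthogonal bases of $A$, and $\|x^j\|_\rho=\|y^j\|_\rho=\rho^j$. By (\ref{triang}), $\|L\|\leq1$.

By forward substitution, the $(i,j)$ entry of the inverse of the triangular matrix (\ref{triang}) has absolute value at most $|d_j\cdots d_i|^{-1}\leq C\sigma^{j-i}$. Since $\rho<\sigma$, this matrix defines an inverse of $L$ on $A$, of norm at most $C$. Let $\pi_k'$ be truncation modulo $y^k$, and put $L_k'=\pi_k'L|_{\mathcal{P}_k}$. Then $\det L_k'=\Pi_k$, and likewise $\|(L_k')^{-1}\|\leq C$.

If $g=\pi_k'g+y^kv$, then $\|v\|_\rho\leq\rho^{-k}\|g\|_\rho$ and $\pi_kg-\pi_k'g=\pi_k\bigl((y^k-x^k)v\bigr)$. Since $\bigl|\binom ki\bigr|\leq|k/i|\leq i\,|k|$, we get
\[
\|\pi_k-\pi_k'\|\leq\max_{1\leq i\leq k}\left|\binom ki\right|\left(\frac{|x_0|}\rho\right)^i\leq C'|k|
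\]
with $C'$ independent of $k$. Therefore $L_k=L_k'(1+S_k)$ with $\|S_k\|\leq CC'|k|$. Fix $a$ with $CC'p^{-a}<1$. For $p^a\mid k$ we obtain
\[
|N_k/\Pi_k-1|\leq CC'|k|,\qquad\|L_k^{-1}\|\leq C .
\]

For general $k\geq p^a$, write $k=l+i$ with $p^a\mid l$ and $0\leq i<p^a$. In the basis $(x^j)$, the matrix of $L_l$ is a corner block of that of $L_k$. Its Schur complement has size $i$ and norm at most $C$. Hence $|N_k|\leq C^{i}|N_l|=C^i|\Pi_l|$. Since the $|d_j|$ are bounded below, $N_k/\Pi_k$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $r=|x_0|\Theta_\lambda(\eta)$.

\textbf{Case I:} $\eta>0$. Combine (\ref{cramer}) and Proposition \ref{compare} with Lemmas \ref{products} and \ref{twomult}. They show that $|b_{k+1}|r^k$ is bounded, and that it equals $R$ when $k$ is a large power of $p$. So $G=H_f/x$ converges on $D_r$ but not on $\overline D_r$. It remains to show that $G$ has no zero in $D_r$.

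Suppose that $G(z)=0$ with $|z|<r$. Let $B$ be the monic polynomial with the same zeros as $G$ in $\overline D_{|z|}$, counted with multiplicity. Since $G\circ f=(\lambda x/f)\,G$, the map $f$ permutes these zeros and preserves their multiplicities. So $B$ divides $B\circ f$ in $A$. As $B(0)\neq0$, the ideal $B^2A$ is stable under $L$. The induced map on the finite-dimensional space $A/B^2A$ is surjective, hence injective. But the jets of $G$ at the zeros of $B$ define a non-zero element of its kernel, a contradiction.

\textbf{Case II:} $\eta=0$. For $c\in\Op$, the series
\begin{equation}\label{fc}
f_c(x)=f(x)+cx^2(x-x_0)
\end{equation}
lies in $\mathcal{G}_\lambda$ and fixes $x_0$ with multiplier $\mu+cx_0^2$. The compact set $\lambda^{\Zp}$ has empty interior in $\Cp$. So we can let $c\to0$ through values with $\eta_c:=\eta(\lambda,\mu+cx_0^2)>0$, and then $\eta_c\to0$. Case I applies to $f_c$ and gives $|b_{k+1}(f_c)|\leq(|x_0|\Theta_\lambda(\eta_c))^{-k}$. In the limit, $|b_{k+1}|\leq|x_0|^{-k}$, that is, $D_r\subseteq\Delta_f$. Equality holds because $x_0\notin\Delta_f$.
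\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $f=\lambda x+a_2x^2+\cdots\in\mathcal{G}_\lambda$. The coefficient of $x^{k+1}$ in $H_f\circ f=\lambda H_f$ gives
\[
(\lambda-\lambda^{k+1})b_{k+1}\in ka_2\lambda^{k-1}b_k+\sum_{l<k}\Op b_l .
\]
Put $\beta_k=\prod_{n=1}^k\max\{|n|,e\}/|1-\lambda^n|$. Since $\lambda^n-1\equiv n\eps\pmod{\eps^2}$, we have
\[
e\max\{|n|,e\}=\max\{e^2,|1-\lambda^n|\}.
\]
In particular $\beta_{n-1}\leq e\beta_n$, and induction gives $|b_{k+1}|\leq\beta_k$. By (\ref{prod}), $e^k\beta_k\leq\Theta_\lambda(e^2)^{-k}$. Hence $r(f)\geq e\,\Theta_\lambda(e^2)$.

To see that the bound is attained, take $f=P_\lambda$ and $x_0=-\eps$ in (\ref{fc}). The multiplier of $f_c$ at $x_0$ is $1-\eps+c\eps^2$, and $\eta_c\leq e^2$ by (\ref{lm}). The compact set $\lambda^{\Zp}$ meets only finitely many open disks of radius $e^2$, while the residue field is infinite. So $\eta_c=e^2$ for some $c\in\Op$. As $M(e^2)>e^2$, Theorem \ref{thmC} gives $r(f_c)=e\,\Theta_\lambda(e^2)$. This number exceeds $\tilde r(\lambda)$ because $M(e^2)<e$.
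\end{proof}

\section{The quadratic linearization disk}\label{s5}

In this section $f=P_\lambda$, $x_0=-\eps$ and $\mu=1-\eps$. For $p=2$, condition (\ref{hyp}) can fail, so Theorem \ref{thmC} does not suffice. We let $\eps$ vary instead, and interpolate between the \emph{resonant} parameters, at which $\lambda=\mu^j$ for some $j$. The argument covers all primes at once.

Write $[n]_z=1+z+\dots+z^{n-1}$ and $[k]_z!=[1]_z\cdots[k]_z$, and let $\binom kj_z\in\mathbb{Z}[z]$ be the Gaussian binomial coefficient. Both $N_k$ and
\begin{equation}\label{dj}
d_j=\frac{\lambda-\mu^j}{\eps}=1+[j]_\mu=1+j-\binom j2\eps+\cdots
\end{equation}
are polynomials in $\eps$ with integer coefficients. We regard them as elements of the factorial ring $\Lambda=\Zp[[\eps]]$.

\begin{lemma}\label{resonant}
Let $j\geq0$ be an integer such that $d_j$ is not a unit of $\Lambda$. Then $p\nmid j$, and $\Lambda/(d_j)$ is a discrete valuation ring. In this ring $\eps\neq0$, and for every $k$ the element $[k]_\lambda!$ is non-zero and divides $N_k$.
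\end{lemma}

The proof is given in Sections \ref{s52} and \ref{s53}. We first derive Theorem \ref{thmB} from it.

\subsection{Interpolation in the parameter}

\begin{lemma}\label{interp}
For every $k\geq1$ there are $c_0,\dots,c_k\in\Lambda$ such that
\[
N_k=\sum_{j=0}^kc_jQ_j,\qquad Q_j:=\binom kj_{\!\lambda}\prod_{0\leq i\leq k,\ i\neq j}d_i .
\]
\end{lemma}

\begin{proof}
Let $J$ be the set of $j\leq k$ for which $d_j$ is not a unit. Fix $j\in J$ and work in $\Lambda/(d_j)$, where $\lambda=\mu^j$. There $\lambda^n-1=(\mu^n-1)[j]_{\mu^n}$, and the last factor is a unit. So for $i\neq j$, the element $d_i=(\mu^j-\mu^i)/\eps$ is a unit times $[n]_\lambda$, where $n$ is the distance between the integers $i$ and $j$. In particular $d_i\neq0$, so the $d_j$ with $j\in J$ are pairwise non-associate primes of $\Lambda$. Moreover, $Q_j$ is a unit times $[k]_\lambda!$. By Lemma \ref{resonant}, there is $c_j\in\Lambda$ with $N_k\equiv c_jQ_j\pmod{d_j}$.

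Since $d_j$ divides $Q_i$ for $i\neq j$, the difference $N_k-\sum_{j\in J}c_jQ_j$ is divisible by every $d_j$ with $j\in J$. It is therefore a multiple of $d_0\cdots d_k$, which equals $Q_0$ because $d_0=1$.
\end{proof}

Since $1-\lambda\mu=\eps^2$, Lemma \ref{twomult} applies to every $P_\lambda$. In particular,
\begin{equation}\label{etad}
\eta=e\min_{t\in\Zp}|d_t|,\qquad d_t=(\lambda-\mu^t)/\eps .
\end{equation}

\begin{lemma}\label{continuation}
If $\eta>0$, then $|N_k|=|\Pi_k|$ for infinitely many powers $k$ of $p$.
\end{lemma}

\begin{proof}
Denote the given parameter by $\eps_0$, and let $\Sigma$ be the sphere $|\eps|=p^{-3/2}$. On $\Sigma$, (\ref{dj}) gives $|d_j|=|1+j|$ if $p^2\nmid1+j$, and $|d_j|=p^{-3/2}$ otherwise. By (\ref{etad}) and (\ref{small}), Proposition \ref{compare} applies at each point of $\Sigma$. So $N_k/\Pi_k\to1$ pointwise on $\Sigma$ along the powers of $p$.

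Choose $t<1$ and $\delta$ in $p^{\mathbb{Q}}$ such that
\[
\Omega=\{\eps\in\overline D_t:\ |d_j(\eps)|\geq\delta\text{ for all } j\geq0\}
\]
contains $\eps_0$ and $\Sigma$. Since $d_j-d_i=\mu^i[j-i]_\mu$ for $j\geq i$, there is $a$ such that $\|d_j-d_i\|_t\leq\delta/2$ whenever $j\equiv i\pmod{p^a}$. Thus $\Omega$ is defined by the conditions with $j<p^a$. It is a closed disk with finitely many open disks removed, that is, a connected affinoid.

By Lemma \ref{interp}, $N_k/\Pi_k$ is a $\Lambda$-linear combination of the functions $1/d_j$. Expanding $1/d_j=\sum_{l\geq0}(d_i-d_j)^l/d_i^{l+1}$ with $i\equiv j\pmod{p^a}$, we get on $\Omega$
\[
\frac{N_k}{\Pi_k}=\sum_{0\leq i<p^a}\ \sum_{l\geq0}\frac{c_{k,i,l}}{d_i^{\,l+1}},\qquad c_{k,i,l}\in\Lambda,\quad\|c_{k,i,l}\|_t\leq(\delta/2)^l .
\]
The ring $\Lambda$ is compact for the norm $\|\cdot\|_t$. By a diagonal argument, $N_k/\Pi_k$ converges uniformly on $\Omega$ along a subsequence of the powers of $p$. The limit is holomorphic on $\Omega$ and equals $1$ on $\Sigma$. A non-zero holomorphic function on a connected affinoid of the line has only finitely many zeros \cite[Section 2.2]{FvdP}. Hence the limit also equals $1$ at $\eps_0$.
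\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $r=e\,\Theta_\lambda(\eta)$. By (\ref{cramer}),
\begin{equation}\label{scaled}
\eps^kb_{k+1}=(-\lambda)^{-k}N_k/[k]_\lambda! .
\end{equation}
Lemma \ref{interp} therefore gives
\[
e^k|b_{k+1}|\leq\max_{0\leq j\leq k}\ \frac{\prod_{i=0}^{j-1}|\lambda-\mu^i|}{\prod_{n=1}^{j}|1-\lambda^n|}\cdot\frac{\prod_{i=j+1}^{k}|\lambda-\mu^i|}{\prod_{n=1}^{k-j}|1-\lambda^n|} .
\]
Applying Lemmas \ref{twomult} and \ref{products} to each non-empty quotient, we obtain
\begin{equation}\label{theta}
|b_{k+1}|r^k\leq\theta\leq1\quad\text{for all }k\geq1,\qquad\text{with }\theta<1\text{ if }\eta>0 .
\end{equation}
So $D_r\subseteq\Delta_{P_\lambda}$. If $\eta=0$, equality holds because $|x_0|=r$. If $\eta>0$, then Lemmas \ref{continuation} and \ref{products} give $|b_{k+1}|r^k=R$ for infinitely many $k$. So $H_{P_\lambda}$ does not converge on $\overline D_r$, and equality holds again.

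It remains to evaluate (\ref{etad}). Put $p^*=p$ for odd $p$, and $p^*=4$ for $p=2$. If $t\equiv-1\pmod{p^*}$, then $\binom t2$ is a unit, so $d_t$ is a unit of $\Lambda$ times $\eps-\eps_t$ for some $\eps_t\in p^*\Zp$. Every $z\in p^*\Zp$ is such a root: take $t=\log(1+z)/\log(1-z)$, or $t=-1$ if $z=0$. The minimum of $|d_t|$ over these $t$ is thus $\dist(\lambda,1+p^*\Zp)$.

For odd $p$ the other $d_t$ are units, and $\dist(\lambda,1+p\Zp)=\dist(\lambda,\Zp)$. For $p=2$, the series $d_t$ is a unit for even $t$, and $d_1=2$. If $\nu(t-1)=s\geq2$, then $d_t=2+\mu(1-\mu^{t-1})/\eps$ has constant term of valuation $1$, and its reduction modulo $2$ has order $2^s-1$. Hence
\begin{equation}\label{eis}
d_t\text{ is a unit times an Eisenstein polynomial of degree }2^s-1 .
\end{equation}
In particular $|d_t|\geq1/2$ unless $e=2^{-1/(2^s-1)}$. The stated values of $\eta$ follow.
\end{proof}

\subsection{Resonant parameters}\label{s52}

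Rescale $P_\lambda$ to
\[
F(X):=P_\lambda(\eps X)/\eps=X+\eps X(1+X).
\]
Its conjugacy is $H(X)=\sum_{k\geq0}\eps^kb_{k+1}X^{k+1}$. The inverse $h(Z)=\sum h_nZ^n$ of $H$ satisfies $h(\lambda Z)=F(h(Z))$, that is,
\begin{equation}\label{hrec}
h_1=1,\qquad\lambda\,[n-1]_\lambda\,h_n=\sum_{i=1}^{n-1}h_ih_{n-i} .
\end{equation}
By (\ref{scaled}), the divisibility in Lemma \ref{resonant} means that $H$, or equivalently $h$, has integral coefficients.

\begin{proof}[Proof of Lemma \ref{resonant}]
By (\ref{dj}), $j\equiv-1\pmod p$.

\textbf{Case I:} $j\equiv-1\pmod{p^*}$. Then $\Lambda/(d_j)=\Zp$, with $0<e=|1+j|<R$. So $\lambda$ is not a root of unity, and $\eta=0$. By (\ref{small}) and Theorem \ref{thmC}, $r(P_\lambda)=e$, and $H$ is integral.

\textbf{Case II:} $p=2$ and $j=1$. Then $\Lambda/(d_j)=\mathbb{F}_2[[\eps]]$. The formal identities (\ref{scaled}) and (\ref{hrec}) hold over its fraction field, where $\lambda$ has infinite order. For odd $n>1$ the right side of (\ref{hrec}) vanishes. For even $n$ the factor $[n-1]_\lambda$ is a unit. So $h$ is integral.

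\textbf{Case III:} $p=2$, $j>1$ and $j\equiv1\pmod4$. By (\ref{eis}), $\Lambda/(d_j)$ is the ring of integers of a totally ramified extension of $\mathbb{Q}_2$, with uniformizer $\eps$. The claim follows from Proposition \ref{ramified} below.
\end{proof}

\subsection{Ramified resonances for $p=2$}\label{s53}

\begin{proposition}\label{ramified}
Let $p=2$ and $j=1+\gamma$, where $\gamma$ is a positive integer with $s=\nu(\gamma)\geq2$. Let $\eps\in D_1$ be a zero of $d_j$. Then $\lambda$ is not a root of unity, and $h\in\mathcal{O}_2[[Z]]$.
\end{proposition}

We prove this after two lemmas. Put $q=2^s$. By (\ref{eis}), $e^{q-1}=|2|$. Let $\delta_i=\lambda^{2^i}-1$, so that $\delta_{i+1}=\delta_i(2+\delta_i)$. By induction, $|\delta_i|=e^{2^i}$ for $i\leq s$, and
\begin{equation}\label{delta}
|\delta_{i+1}/\delta_i|=\max\{|2|,|\delta_i|\}\geq e^{2^i}\qquad\text{for all } i\geq0 .
\end{equation}
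In particular $\lambda$ is not a root of unity. The numbers $w_n:=|[n]_\lambda|$ are given by
\[
w_n=e^{2^{\nu(n)}-1}\ \text{ if }\nu(n)\leq s,\qquad w_n=|2n/q|\ \text{ if }\nu(n)\geq s .
\]
They satisfy
\begin{equation}\label{w}
w_n\geq w_k\min\{1,|n/k|\}\ \text{ for all } n,k\geq1,\qquad w_n\geq|2|\,e^{n/2-1}\ \text{ if }\nu(n)\geq s .
\end{equation}
The first inequality follows from (\ref{delta}). The second holds because $n/2-1\geq i(q-1)$ when $\nu(n)=s+i$.

Put
\[
\rho=e^{-1/2}>1,\qquad\kappa=|2|\rho^2,\qquad\|\cdot\|=\|\cdot\|_\rho .
\]
This norm is multiplicative on the ring of series of finite norm, and we extend it to the fraction field. We always have $\|g'\|\leq\|g\|/\rho$. Since $\|F-X\|=1$, Taylor's formula also gives $\|g\circ F-g\|\leq\|g\|/\rho$ for every series $g$ of finite norm.

The first lemma concerns $V:=H/H'$, which satisfies $V\circ F=F'V$. Up to a constant, $V$ is the iterative logarithm of $F$, see \cite{Lu,RL}.

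\begin{lemma}\label{V}
We have $V=X(1+X)W$, where $W$ and $1/W$ are power series of norm $1$ and $W(-1)=-1/j$. Moreover, $\|V'-1\|\leq\kappa$.
\end{lemma}

\begin{proof}
Put $K_i=F^{\circ2^i}-X$ and $V_i=K_i/\delta_i$. From $F^{\circ n}=h(\lambda^nH)$ we see that $V_i\to Hh'(H)=V$ coefficientwise. Write $V_i=X(1+X)W_i$. Then $W_i(0)=1$, and $W_i(-1)=-(\mu^{2^i}-1)/\delta_i$ is non-zero and tends to $-1/j$.

A zero $X$ of $W_i$ thus corresponds to a periodic point $x=\eps X$ of $P_\lambda$ of minimal period $2^l$, for some $l\geq1$. We bound it from below as in \cite[Lemma 2.3]{LRL}. If $|x|<1$, then the $2^l$ points of its cycle have the same absolute value. They are roots of the monic integral polynomial $(P_\lambda^{\circ2^l}-x)/(P_\lambda^{\circ2^{l-1}}-x)$, whose constant term is $\delta_l/\delta_{l-1}$. By (\ref{delta}), $|x|\geq e^{1/2}$, that is, $|X|\geq\rho$. So $\|W_i\|=1$. Passing to the limit, and using $\rho>1$ and $W(0)=1$, we obtain the assertions about $W$.

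It remains to prove that $u_i:=(F^{\circ2^i})'-\lambda^{2^i}=\delta_i(V_i'-1)$ has norm at most $\kappa|\delta_i|$. This holds for $u_0=2\eps X$. Assume it for $i$, so that in particular $\|u_i\|\leq|2|$. The chain rule gives
\[
u_{i+1}=u_i\,(2\lambda^{2^i}+u_i)+(\lambda^{2^i}+u_i)\bigl(u_i\circ(X+K_i)-u_i\bigr).
\]
The first summand has norm at most $|2|\kappa|\delta_i|$. We have $\|K_i\|=|\delta_i|\rho^2$, and $\|u_i'\|=\|K_i''\|\leq|2\delta_i|$ because $n(n-1)$ is always even. So the linear term in the Taylor expansion of $u_i\circ(X+K_i)-u_i$ has norm at most $\kappa|\delta_i|^2$. The higher terms have norm at most $(|\delta_i|\rho)^2\|u_i\|\leq\kappa|\delta_i|^2$. By (\ref{delta}), $\|u_{i+1}\|\leq\kappa|\delta_{i+1}|$.
\end{proof}

Now put
\[
c=-\gamma\log\lambda,\qquad\phi=c^{-1}\log(F'/\lambda)=c^{-1}\log(1+2\eps X/\lambda),\qquad T=X\phi/V .
\]
The next lemma says that $T/X$ is a logarithmic derivative, up to an error controlled by the small divisors. Its use of Artin--Hasse exponentials is borrowed from the theory of rank one $p$-adic differential equations, see \cite{Pu}.

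\begin{lemma}\label{logder}
There is $B\in1+X\mathcal{O}_2[[X]]$ such that
\[
T=XB'/B+\sum_{n\geq1}t_nX^n,\qquad|t_n|\leq w_n .
\]
\end{lemma}

\begin{proof}
Since $F'(-1)=\mu$ and $\lambda=\mu^j$, we have $\phi(-1)=1/j$. Expanding the logarithm gives $\|c\phi-2\eps\lambda^{-2}F\|\leq|4|e$. Evaluating at $-1$ and using that $j$ is odd, we get $|c-2\eps\lambda^{-2}|\leq|4|e$. Hence
\begin{equation}\label{phi}
|c|=|2|e,\qquad\|\phi-F\|\leq|2|\rho,\qquad\|\phi\|=\rho,\qquad\|T\|=1 .
\end{equation}
The series $\phi/W-X$ vanishes at $0$ and $-1$. Dividing it by $1+X$, we find
\[
T=\frac X{1+X}+Y,\qquad Y=\sum_{n\geq1}y_nX^n,\qquad|y_n|\leq e^{n/2}.
\]
We claim that
\begin{equation}\label{frob}
|y_{2n}-y_n^2|\leq e^{n-1}\max\{|2|,e^{2^{\nu(n)}}\}\qquad\text{for all } n\geq1 .
\end{equation}

Write $g_1\equiv g_2$ if $\|g_1-g_2\|\leq\kappa$, and put $\mathcal{C}(g)=g-Xg'-g^2$. Since $\mathcal{C}(X/(1+X))=0$, we have $\mathcal{C}(Y)\equiv\mathcal{C}(T)$. Furthermore, by Lemma \ref{V},
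\[
T-XT'=-X^2(\phi/V)',\qquad X^2(\phi^2/V)'=2X\phi'T-T^2V'\equiv-T^2 .
\]
So $\mathcal{C}(Y)\equiv X^2\bigl((\phi^2-\phi)/V\bigr)'$. By (\ref{phi}),
\[
\phi^2-\phi\equiv F(1+F)=\frac{F\circ F-F}\eps\equiv\frac{\phi\circ F-\phi}\eps .
\]
The map $g\mapsto X^2(g/V)'$ does not increase norms. Therefore
\begin{equation}\label{CS}
\mathcal{C}(Y)\equiv\frac{XS'-S}\eps,\qquad S:=\frac{X(\phi\circ F-\phi)}V .
\end{equation}
Using $V\circ F=F'V$ and $1+F=(1+X)(1+\eps X)$, we compute
\[
S=\frac{XF'}F\,T\circ F-T=\frac{\eps X}{1+\eps X}+\sum_{k\geq1}y_k\,(XF'F^{k-1}-X^k).
\]
The first term contributes a number of absolute value $e^{2n}$ to the coefficient $S_{2n}$ of $X^{2n}$. Next, $XF'F^{k-1}-X^k=\frac Xk(F^k-X^k)'$ lies in $\eps\,\mathbb{Z}[\eps,X]$. Its coefficient of $\eps^iX^{2n}$ is the integer
\[
\frac{2n}i\binom{k-1}{i-1}\binom i{2n-k}.
\]
This integer vanishes unless $k+i\geq2n$, in which case $|y_k\eps^i|\leq e^{n+i/2}$. It is even if $\nu(i)\leq\nu(n)$, and otherwise $i/2\geq2^{\nu(n)}$. Hence
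\[
|S_{2n}|\leq e^n\max\{|2|,e^{2^{\nu(n)}}\}.
\]
The coefficient of $X^{2n}$ in $\mathcal{C}(Y)$ differs from $y_{2n}-y_n^2$ by at most $|2|e^n$, and $\kappa\rho^{-2n}=|2|e^{n-1}$. So (\ref{CS}) implies (\ref{frob}).

For odd $k$ choose $\alpha_k$ with $\alpha_k^q=y_{kq}$, and for $n=2^ik$ put $z_n=\alpha_k^{2^i}$. Then $z_{2n}=z_n^2$ and $|z_n|\leq e^{n/2}$. We show that $t_n:=y_n-z_n$ satisfies $|t_n|\leq w_n$, by induction on $\nu(n)$ in both directions. For $\nu(n)=s$ we have $t_n=0$.

If $\nu(n)<s$, then both $|2|$ and the right side of (\ref{frob}) are at most $w_{2n}$. So $|t_{2n}|\leq w_{2n}$ implies $|t_n|^2\leq w_{2n}\leq w_n^2$.

If $\nu(n)\geq s$, then the right side of (\ref{frob}) is $|2|e^{n-1}$. So $|t_n|\leq|2|e^{n/2-1}$ implies $|y_n^2-z_n^2|\leq|2|e^{n-1}$, and then $|t_{2n}|\leq|2|e^{n-1}$. Thus $|t_n|\leq|2|e^{n/2-1}\leq w_n$ for all such $n$, by (\ref{w}).

Finally, the Artin--Hasse series $E(X)=\exp\sum_{i\geq0}X^{2^i}/2^i$ lies in $1+X\mathbb{Z}_2[[X]]$, see \cite[Chapter VII]{Ro}. Hence
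\[
B=(1+X)\prod_{k\text{ odd}}E(\alpha_kX^k)^{1/k}
\]
is integral, and $XB'/B=X/(1+X)+\sum z_nX^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ramified}]
Suppose that $h_1,\dots,h_l$ are integral. If $l$ is odd, then $h_{l+1}$ is integral by (\ref{hrec}). If $l$ is even, it suffices to show that $h'$ is integral modulo $Z^{l+1}$.

Differentiating $h(\lambda Z)=F(h(Z))$, and using $V\circ h=Zh'$ and Lemma \ref{logder}, we get
\[
\log h'(\lambda Z)-\log h'(Z)=c\,\phi\circ h=c\Bigl(Z\,(\log B\circ h)'+\sum_{k\geq1}t_k\,Zh'h^{k-1}\Bigr).
\]
Write $\log B\circ h=\sum g_nZ^n$, and let $1\leq n\leq l$. Then $|ng_n|\leq1$. The coefficient of $Z^n$ in $Zh'h^{k-1}=Z(h^k)'/k$ has absolute value at most $\min\{1,|n/k|\}$. By (\ref{w}), the coefficient of $Z^n$ in the sum over $k$ has absolute value at most $w_n$. Since $|c|w_n/|\lambda^n-1|=|2|$, the coefficient of $Z^n$ in $\log h'$ is congruent to $cng_n/(\lambda^n-1)$ modulo $2\mathcal{O}_2$.

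As $|\lambda^\gamma-1|<|2|$, we have $\lambda^{-\gamma n}=\exp(cn)$, and so
\[
|\lambda^{-\gamma n}-1-cn|\leq|cn|^2/|2|=|2|e^2|n|^2 .
\]
Also $|g_n/(\lambda^n-1)|\leq1/(e|n|^2)$, because $w_n\geq|n|$. The coefficient of $Z^n$ in $\log h'$ is therefore congruent modulo $2\mathcal{O}_2$ to
\[
g_n\,\frac{\lambda^{-\gamma n}-1}{\lambda^n-1}=-g_n\sum_{i=1}^\gamma\lambda^{-in}.
\]
In other words, there is $u\in Z\mathcal{O}_2[Z]$ such that
\[
h'(Z)\equiv\exp(2u)\prod_{i=1}^\gamma B\bigl(h(\lambda^{-i}Z)\bigr)^{-1}\pmod{Z^{l+1}} .
\]
Since $2^n/n!\in\mathbb{Z}_2$ for all $n$, the right side is integral modulo $Z^{l+1}$.
\end{proof}

\section{Periodic points and multipliers of higher order}\label{s6}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $\eta=0$, the fixed point $1-\lambda$ lies on the boundary. Let $\eta>0$, and put $r=r(P_\lambda)$. By (\ref{theta}), $\|H_{P_\lambda}/x-1\|_r\leq\theta<1$. The inverse series $\sum v_kx^k$ then satisfies the same bound. For every $n\geq1$,
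\[
\frac{P_\lambda^{\circ n}(x)-x}{(\lambda^n-1)x}=\frac1x\sum_{k\geq1}v_k\,[k]_{\lambda^n}\,H_{P_\lambda}(x)^k .
\]
So the polynomial on the left differs from $1$ by at most $\theta$ in the norm $\|\cdot\|_r$, and it has no zero in $\overline D_r$. The statement for $p\geq3$ follows from the value of $\eta$ in Theorem \ref{thmB}.
\end{proof}

From now on $m$ is arbitrary.

\begin{lemma}\label{sufficient}
Let $f$, $x_0$ and $\mu$ be as in Theorem \ref{thmC}, put $e=|1-\lambda^m|$, and suppose that $|x_0|^m=e$. If $e<R$, or if $|1-\lambda^{m^2}\mu|>e^p$, then (\ref{hyp}) holds.
\end{lemma}

\begin{proof}
By Lemma \ref{normal} we may assume $m=1$. The case $e<R$ is (\ref{small}). If $e\geq R$, then each $|1-\lambda^t|$ either equals $e$ or is at most $e^p$, while $e^p<|1-\lambda\mu|\leq e^2$ by (\ref{lm}). Hence $\eta=|1-\lambda\mu|$, and $M(\eta)=e^{1-1/p}\eta^{1/p}>e^2$.
\end{proof}

A series as in Remark \ref{remram} has a fixed point with $|x_0|=e$. By (\ref{lm}), $\lambda\mu-1\equiv(a_3-a_2^2)x_0^2\pmod{x_0^3}$. So $|1-\lambda\mu|=e^2>e^p$ for $p\geq3$, and the lemma applies, as claimed there.

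\begin{proof}[Proof of Corollary \ref{cor2}]
Let $\zeta\in\mathbb{C}$ be a primitive $m$th root of unity. The number of attracting petals of $P_\zeta$ at $0$ is a multiple of $m$, and each cycle of petals attracts a critical point \cite[Section 10]{Mi}. Hence $P_\zeta^{\circ m}(x)=x+ax^{m+1}+\cdots$ with $a\neq0$.

Put $K=\mathbb{Z}[\zeta,1/a]$ and $\lambda=\zeta(1+u)$, with $u$ an indeterminate. By Hensel's lemma, $(P_\lambda^{\circ m}(x)-x)/x$ has a monic factor $\Phi\in K[[u]][x]$ that is congruent to $x^m$ modulo $u$, and the cofactor has invertible constant term. Put
\[
\mu(u)=\prod_{\Phi(x)=0}(\lambda+2x)\in K[[u]].
\]
The roots of $\Phi$ are integral over $\mathbb{Q}(\zeta)[u]$, hence so is $\mu(u)$. But $\lambda^{-m^2}$ is not. Therefore $1-\lambda^{m^2}\mu(u)=cu^l+\cdots$ for some $l$ and some non-zero $c\in K$.

For all but finitely many $p$ we have $p>l$ and $p\nmid m$, and every embedding $\mathbb{Q}(\zeta)\to\Cp$ sends $a$ and $c$ to units. Fix such a $p$. Every $\lambda\in\Cp$ whose reduction has order $m$ equals $\zeta(1+u)$ for some embedding and some $u\in D_1$, and then $e=|1-\lambda^m|=|u|$. The non-zero fixed points of $P_\lambda^{\circ m}$ in $D_1$ are the roots of $\Phi$. They have minimal period $m$, since $|P_\lambda^{\circ n}(x)-x|=|x|$ on $D_1$ when $m\nmid n$. So they form a single cycle, with multiplier $\mu(u)$ and with $|x_0|^m=|\Phi(0)|=e$. As $|1-\lambda^{m^2}\mu|=e^l>e^p$, Lemma \ref{sufficient} and Theorem \ref{thmC} apply.

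For $m=2$ and $p$ odd, write $\lambda=-1+u$, so that $e=|u|$. The cycle of period $2$ consists of the roots of $x^2+ux+u$, and $\mu=1+4u-u^2$. Hence
\[
\lambda^4\mu-1=-11u^2+24u^3+\cdots\in\mathbb{Z}[u].
\]
Its absolute value is $e^2$ if $p\neq11$, and it is $e^3$ if $p=11$ and $e\geq R$. So Lemma \ref{sufficient} always applies.
\end{proof}

The case $m=2$, $p=11$ is thus covered, although the reduction of $P_\lambda$ is then not minimally ramified \cite{LRL}.

\subsection{Example of an exceptional prime}

Let $p=7$, and let $\lambda\in\mathbb{Z}_7$ be the root of $\lambda^2-2\lambda-7$ that is congruent to $2$ modulo $7$. It is not a root of unity, and $m=3$. We show that (\ref{formula}) fails for $P_\lambda$.

In the coordinate $z=x+\lambda/2$, the map $P_\lambda$ becomes $z^2-7/4$, and
\[
\frac{P_\lambda^{\circ3}(x)-x}{P_\lambda(x)-x}=\Bigl(z^3+\frac12z^2-\frac94z-\frac18\Bigr)^2 .
\]
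So there is a unique cycle of minimal period $3$, and it has $\mu=1$ and $\eta=0$. At $x=0$ the left side equals $1+\lambda+\lambda^2=3\lambda+8$. This has absolute value $7^{-2}$, because $(3\lambda+8)(14-3\lambda)=49$ and the second factor is a unit. The points of the cycle therefore satisfy $|x_0|=7^{-1/3}$, and (\ref{formula}) would give $r(P_\lambda)=7^{-1/3}$.

Suppose that this were so, and put $\eps=\lambda^3-1$. The series $g$ of Lemma \ref{normal} has a multiple fixed point $y_0$ with $|y_0|^2=7^{-2}=|\eps|$. Hence
\[
g(y_0Y)/y_0=Y+\eps\,Y(1-Y)^2\bigl(1+7v(Y)\bigr),\qquad v\in\mathcal{O}_7[[Y]].
\]
By (\ref{crit}), the conjugacy $H$ of this map would be integral. Subtract $H$ from both sides of its functional equation, divide by $\eps$, and reduce modulo the maximal ideal. This gives
\[
Y(1-Y)^2\,\overline H'=\overline H\qquad\text{in }\overline{\mathbb{F}}_7[[Y]].
\]
With $Z=Y/(1-Y)$ and $\overline H=Z\,U(Z)$, the equation becomes $U'=U$ with $U(0)=1$. This is impossible, since the seventh derivative of a power series vanishes in characteristic $7$. Hence $r(P_\lambda)<7^{-1/3}$.

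\end{document}
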